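\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{IntroTheorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pN}{\widetilde{\N}_+}
\newcommand{\pR}{\widetilde{\R}_+}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathcal{T}_{\mathrm{loc}}}
\newcommand{\kx}{k\llbracket\x\rrbracket}
\newcommand{\kt}{k\llbracket t\rrbracket}
\newcommand{\ks}{k\llbracket s\rrbracket}
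\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Irreducibility criterion via the conductor]{Irreducibility criterion for algebroid curves via the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Shibuta's tropical irreducibility criterion for algebroid curves.
The original proof lifts points of a local tropical variety to Hahn series by means of affinoid algebras.
We replace the lifting by a divisibility relation between powers of two coordinates, which comes from the conductor of a branch.
The proof uses only basic commutative algebra and works over every field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In what follows $k$ is any field, and $\kx=k\llbracket x_1,\dots,x_r\rrbracket$.
By an \emph{algebroid curve} we mean a ring $\kx/I$, where the proper ideal $I$ is \emph{unmixed of dimension one}:
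$\dim\kx/\p=1$ for every associated prime $\p$ of $I$.
The curve is \emph{irreducible}, or a \emph{branch}, when $I$ is prime.

Irreducibility tests for plane curves are due to Abhyankar \cite{Ab} and Kuo \cite{Kuo}.
Shibuta \cite{Shibuta}, building on Maurer's tropisms \cite{Maurer}, found a criterion for curves in any number of variables.

To state it, let $\pN$ and $\pR$ be the sets of positive integers and of positive reals, each with $\infty$ adjoined.
The local tropical variety $\T(I)$ consists of the weights $\w\in\pR^r$ for which the initial ideal $\ini_{\w}(I)$ is free of monomials,
and its primitive integer points are the tropisms of $I$ (Definition \ref{def:trop}).
The vector $\bw(I)\in\pN^r$ has $i$-th entry $\dim_k\kx/(I+\langle x_i\rangle)$ (Definition \ref{def:int}).
For perfect $k$, the following is \cite{Shibuta} Theorem 3.7.

\begin{IntroTheorem}[Theorem \ref{thm:criterion}]\label{thm:intro}
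Suppose that $I\subset\kx$ is unmixed of dimension one.
\begin{enumerate}
\item $I$ is not prime whenever $\T(I)\neq\pR\cdot\bw(I)$.
This is the case if there is a monomial in $\ini_{\bw(I)}(I)$, or if $I$ has more than one tropism.
\item $I$ is prime whenever $\bw(I)$ is one of its tropisms.
\item If the distinct tropisms $\w_1,\dots,\w_l$ of $I$ satisfy $\w_1+\dots+\w_l=\bw(I)\neq(\infty,\dots,\infty)$,
then $I=\p_1\cap\dots\cap\p_l$ for prime ideals $\p_j$ with $\bw(\p_j)=\w_j$.
\end{enumerate}
\end{IntroTheorem}

The difficulty lies in showing that, for a one-dimensional prime $\p$, every $\w\in\T(\p)$ is proportional to $\bw(\p)=(\omega_1,\dots,\omega_r)$.
Shibuta first proves a local fundamental theorem of tropical geometry (\cite{Shibuta} Theorem 2.6), using the reduction theory of affinoid algebras over a Hahn series field.
This lifts $\w$ to a Hahn series point of the curve, which he then compares with the normalization.
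Another route is offered by the valuative theory of Popescu-Pampu and Stepanov \cite{PS}, surveyed in \cite{PS2}.
There one can realize $\w$ by a valuation through Bergman's theorem on pseudovaluations (\cite{Bergman}; see \cite{Stepanov} Theorem 2.3), and again compare with the normalization.
Both routes need an existence theorem for valuations with the prescribed values $\w$.

Our observation is that the normalization alone suffices.
A fixed power $x_i^c$ lies in its conductor, and therefore
\[
x_j^{N\omega_i}\ \text{ divides }\ x_i^{c+N\omega_j}\ \text{ modulo }\p\qquad(x_i,x_j\notin\p,\ N\ge1).
\]
A weight in $\T(\p)$ cannot make a monomial lighter than one of its divisors.
Letting $N\to\infty$ gives $w_i/\omega_i\ge w_j/\omega_j$, and symmetry gives equality.

Section 2 contains the definitions and two immediate consequences, and Section 3 proves Theorem \ref{thm:intro}.
The reduction to prime ideals, the easy inclusion $\pR\cdot\bw(\p)\subset\T(\p)$ and the final count follow \cite{Shibuta},
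with ranks of free modules in place of multiplicities.
The required facts on the normalization are classical, but we prove them too.
About valuations we quote only two textbook statements:
a local domain is dominated by a valuation ring of its fraction field,
and a Noetherian valuation ring which is not a field is a discrete valuation ring (\cite{Matsumura} Theorems 10.2 and 11.1).
We neither extend $k$ nor choose a coefficient field of the normalization, so $k$ need not be perfect.

\section{Local tropical varieties and divisibility}
We recall the definitions of \cite{Shibuta}.
Write $\x^{\ba}=x_1^{a_1}\cdots x_r^{a_r}$ and $\w\cdot\ba=\sum w_ia_i$, with the convention $\infty\cdot0=0$.

\begin{Definition}\label{def:trop}
Fix $\w\in\pR^r$. The \emph{order} $\ord_{\w}(f)$ of $f\in\kx$ is the least weight $\w\cdot\ba$ of a monomial $\x^{\ba}$ occurring in $f$, and $\ord_{\w}(0)=\infty$.
The \emph{initial form} $\ini_{\w}(f)$ is the sum of the terms of that weight if the order is finite, and is $0$ otherwise.
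The initial forms of the elements of an ideal $I$ generate the \emph{initial ideal} $\ini_{\w}(I)\subset k[x_i\mid w_i<\infty]$.
The \emph{local tropical variety} of $I$ is
\[
\T(I)=\{\w\in\pR^r\mid \text{no monomial lies in }\ini_{\w}(I)\}.
\]
A vector in $\pN^r$ is \emph{primitive} if it has a finite entry and its finite entries have greatest common divisor $1$.
A \emph{tropism} of $I$ is a primitive vector in $\T(I)$.
\end{Definition}

Initial forms are multiplicative.
A nonzero $\w$-homogeneous element of $\ini_{\w}(I)$ can be written as $\sum g_j\ini_{\w}(f_j)$ with $f_j\in I$, the $g_j$ homogeneous, and all summands of the same weight.
It is then the initial form of $\sum g_jf_j\in I$.
So $\w\notin\T(I)$ exactly when some element of $I$ has a monomial as its initial form.

\begin{Lemma}\label{lem:trop}
Let $I\subset\kx$ be a proper ideal, and $\w\in\T(I)$.
\begin{enumerate}
\item $\w\in\T(\p)$ for some minimal prime $\p$ of $I$.
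\item If $\x^{\ba}\in I+\langle\x^{\bb}\rangle$, then $\w\cdot\ba\ge\w\cdot\bb$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Otherwise, choose in each minimal prime an element whose initial form is a monomial.
A power of their product lies in $I$, and its initial form is a monomial.

(2) Let $\x^{\ba}-h\x^{\bb}\in I$. If $\w\cdot\ba<\w\cdot\bb$, this element has initial form $\x^{\ba}$.
\end{proof}

\section{Proof of the irreducibility criterion}
We use the same letter for a power series and for its residue class.

\begin{Definition}\label{def:int}
For $I\subset\kx$ unmixed of dimension one and $f\in\kx$, put
\[
\Int(f;I)=\dim_k\kx/(I+\langle f\rangle),\qquad
\bw(I)=(\Int(x_1;I),\dots,\Int(x_r;I)).
\]
\end{Definition}

If $I$ is prime, then $\Int(f;I)=\infty$ exactly when $f\in I$.

The next two lemmas are classical; the finiteness in the second goes back to Krull \cite{Krull}.
Their proofs combine the standard arguments for the complete Nakayama lemma and the Krull--Akizuki theorem (compare \cite{Matsumura} Theorems 8.4 and 11.7).
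The rank of a $\kt$-module $M$ is $\dim_{k((t))}M[1/t]$.

\begin{Lemma}\label{lem:free}
Let $M$ be a torsion-free $\kt$-module with $\bigcap_nt^nM=0$.
If either $\rank M$ or $\dim_kM/tM$ is finite, then the two are equal and $M$ is free.
\end{Lemma}
\begin{proof}
Elements which are $k$-independent modulo $tM$ are independent over $\kt$:
divide a nontrivial relation by the largest power of $t$ common to its coefficients, and reduce modulo $t$.
Hence $\dim_kM/tM$ is finite in either case, and lifts $e_j$ of a basis of $M/tM$ are independent.
For $z\in M$, successive expansion modulo $t,t^2,\dots$ gives $a_j\in\kt$ with $z-\sum a_je_j\in\bigcap_nt^nM=0$.
So the $e_j$ form a basis of $M$.
\end{proof}

Let $A=\kx/I$ be an algebroid curve, and $t\in A$ a nonunit with $\Int(t;I)<\infty$.
Then $t$ lies in no associated prime, since these are one-dimensional, so $t$ is not a zero divisor.
As $A$ is complete and separated, it is a $\kt$-module to which Lemma \ref{lem:free} applies:
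\begin{equation}\label{eq:rank}
A\text{ is a free }\kt\text{-module of rank }\Int(t;I).
\end{equation}

\begin{Lemma}\label{lem:conductor}
Let $A=\kx/\p$ be a branch, with maximal ideal $\m$ and fraction field $L$.
There is a valuation $v$ on $L$, with valuation ring $B\supset A$, such that:
\begin{enumerate}
\item $v(f)=\Int(f;\p)$ for all $f\in A$;
\item for each nonzero $t\in\m$ there is an integer $c\ge0$ with $t^cB\subset A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix a valuation ring $B$ of $L$ dominating $A$, and let $0\neq t\in\m$.
The only primes of $A$ are $0$ and $\m$, so $A[1/t]=B[1/t]=L$.
Thus $A$ and $B$ have the same rank over $\kt$, namely $\Int(t;\p)$ by \eqref{eq:rank}.
The $A$-module $\bigcap_nt^nB$ is stable under $1/t$, so it is an ideal of the field $L$.
It does not contain $1$, so it is zero.
By Lemma \ref{lem:free}, $B$ is a finite $\kt$-module and $\dim_kB/tB=\Int(t;\p)$.

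Clearing the denominators of finitely many generators of $B\subset A[1/t]$ gives (2).
Also $B$ is Noetherian and not a field, hence a discrete valuation ring.
Scale its valuation $v$ so that the value of a uniformizer is the degree of the residue field over $k$.
Then $v(t)=\dim_kB/tB=\Int(t;\p)$ for every nonzero $t\in\m$.
For units and for $0$, (1) is clear.
\end{proof}

The ring $B$ is the normalization of $A$, and (2) says that $t^c$ belongs to the conductor.
The following theorem is the part of \cite{Shibuta} Theorem 3.6 on which the criterion rests.
The second half of its proof is the new step.

\begin{Theorem}\label{thm:ray}
Every one-dimensional prime $\p\subset\kx$ satisfies $\T(\p)=\pR\cdot\bw(\p)$.
\end{Theorem}
\begin{proof}
Take $A$, $B$ and $v$ as in Lemma \ref{lem:conductor}, and write $\bw=\bw(\p)$, so that $\omega_i=v(x_i)$.

By Dickson's lemma, any $g\in\kx$ is a $\kx$-linear combination of finitely many monomials occurring in it.
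Hence $v(g)\ge\ord_{\bw}(g)$.
If some $f\in\p$ had $\ini_{\bw}(f)=\x^{\ba}$, we would get
\[
\bw\cdot\ba=v(\x^{\ba})=v(\x^{\ba}-f)\ge\ord_{\bw}(\x^{\ba}-f)>\bw\cdot\ba.
\]
So $\bw\in\T(\p)$.
Finite positive multiples of $\bw$ give the same initial ideal, and $(\infty,\dots,\infty)$ gives the zero ideal.
Thus $\pR\cdot\bw\subset\T(\p)$.

Conversely, let $\w\in\T(\p)$.
If $\omega_i=\infty$, then $x_i\in\p$, which forces $w_i=\infty$.
Now let $\omega_i$ and $\omega_j$ be finite, and choose $c$ with $x_i^cB\subset A$.
The fraction $u=x_i^{\omega_j}/x_j^{\omega_i}$ has value $0$, so $x_i^cu^N\in A$ for all $N\ge1$. In other words,
\begin{equation}\label{eq:divides}
x_i^{c+N\omega_j}\in\p+\langle x_j^{N\omega_i}\rangle.
\end{equation}
By Lemma \ref{lem:trop} (2), $(c+N\omega_j)w_i\ge N\omega_iw_j$.
Dividing by $N$ and letting $N\to\infty$, we obtain $w_i/\omega_i\ge w_j/\omega_j$; this is trivially true if $w_i=\infty$.
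By symmetry, the ratios $w_i/\omega_i$ with $\omega_i<\infty$ have a common value $\lambda\in\pR$, and $\w=\lambda\bw$.
\end{proof}

The criterion now follows by comparing ranks.

\begin{Theorem}\label{thm:criterion}
Suppose that $I\subset\kx$ is unmixed of dimension one.
\begin{enumerate}
\item $I$ is not prime whenever $\T(I)\neq\pR\cdot\bw(I)$.
This is the case if there is a monomial in $\ini_{\bw(I)}(I)$, or if $I$ has more than one tropism.
\item $I$ is prime whenever $\bw(I)$ is one of its tropisms.
\item If the distinct tropisms $\w_1,\dots,\w_l$ of $I$ satisfy $\w_1+\dots+\w_l=\bw(I)\neq(\infty,\dots,\infty)$,
then $I=\p_1\cap\dots\cap\p_l$ for prime ideals $\p_j$ with $\bw(\p_j)=\w_j$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The first assertion of (1) is Theorem \ref{thm:ray}.
The second holds because $\pR\cdot\bw(I)$ contains $\bw(I)$, and contains at most one primitive vector.

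We prove (3) without assuming that $\w_1,\dots,\w_l$ exhaust the tropisms of $I$. Then (2) is the case $l=1$.
By Lemma \ref{lem:trop} (1) and Theorem \ref{thm:ray}, each $\w_j$ lies in $\pR\cdot\bw(\p_j)$ for some minimal prime $\p_j$ of $I$.
As the $\w_j$ are distinct and primitive, the $\p_j$ are distinct and $\bw(\p_j)=d_j\w_j$ with integers $d_j\ge1$.

Choose $i$ with $\Int(x_i;I)<\infty$. Put $t=x_i$ and $A=\kx/I$, and let $w_{ji}$ be the $i$-th entry of $\w_j$.
By \eqref{eq:rank}, the natural map
\[
\pi\colon A\longrightarrow\prod_{j=1}^l\kx/\p_j
\]
goes from a free $\kt$-module of rank $\sum_jw_{ji}$ to one of rank $\sum_jd_jw_{ji}$.
The $\p_j$ give distinct primes of the finite-dimensional $k((t))$-algebra $A[1/t]$, and these are maximal.
So $\pi[1/t]$ is surjective by the Chinese remainder theorem.
Comparing dimensions, we see that every $d_j$ is $1$ and that $\pi[1/t]$ is bijective.
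Since $A\subset A[1/t]$, the map $\pi$ is injective, that is, $I=\bigcap_j\p_j$.
\end{proof}

The proof uses only one finite coordinate of the equality $\bw(I)=\sum_j\w_j$.
The first example below illustrates this, and the second illustrates \eqref{eq:divides}.

\begin{Example}
Let $F=xy+x^a+y^b\in k\llbracket x,y\rrbracket$ with $a,b\ge3$.
For the weights $(1,a-1)$ and $(b-1,1)$, the initial forms of $F$ are $xy+x^a$ and $xy+y^b$.
Neither divides a monomial, so both weights are tropisms of $\langle F\rangle$.
Their first entries add up to $b=\Int(x;\langle F\rangle)$.
Hence $F$ is a product of two non-associate irreducible series, over any field.
\end{Example}

\begin{Example}
Let $A=k\llbracket x,y\rrbracket/\p$ be the branch $x=s^4$, $y=s^6+s^7$, in characteristic different from $2$.
The orders $4,6,13$ of $x$, $y$, $y^2-x^3$ generate a semigroup containing all integers $\ge16$.
Thus $B=\ks$, $x^4B\subset A$ and $\bw(\p)=(4,6)$.
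With $N=3$, relation \eqref{eq:divides} gives an element $x^{22}-hy^{12}\in\p$.
Its initial form for the weight $(1,2)$ is $x^{22}$, which shows that $(1,2)\notin\T(\p)$.
\end{Example}

\begin{Remark}
The lifting theorem is used again in \cite{Shibuta} Theorem 4.8, which underlies the algorithms of that paper.
The conductor replaces it there as well.
In the notation of the proof of Theorem \ref{thm:ray}, suppose that all $\omega_i$ are finite, and let $f\neq0$ be $\bw$-homogeneous of weight $e$. Then
\[
f\in\sqrt{\ini_{\bw}(\p)}\iff v(f)>e.
\]
Indeed, if $f^N=\ini_{\bw}(g)$ with $g\in\p$, then $Nv(f)=v(f^N-g)>Ne$.
Conversely, if $v(f)\ge e+1$, then $u=f^{\omega_1}/x_1^{e+1}\in B$.
Take $c$ with $x_1^cB\subset A$, and $N=c+1$.
From $x_1^cu^N\in A$ we get an element $f^{N\omega_1}-hx_1^{Ne+1}\in\p$, whose initial form is $f^{N\omega_1}$.

For algebraically closed $k$ we have $B=\ks$ and $v=\ord_s$.
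The condition $v(f)>e$ then says that $f$ vanishes on the lowest terms of the series $x_i\in\ks$, and we recover the cited theorem.
\end{Remark}

\end{document}
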